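# A short proof that juntas are distribution-free testable with O(k/ε + k log k) queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bshouty proved that $k$-juntas can be tested under an arbitrary unknown distribution with $O((k/\epsilon)\log(k/\epsilon))$ adaptive queries and two-sided error. We give a short, self-contained proof, with the better bound $O(k/\epsilon+k\log k)$. Earlier proofs call a uniform-distribution tester as a black box and then decode hidden variables with small error probability. We replace both steps by one three-query test, whose analysis takes a few lines. The only outside facts we use are the Fourier expansion on the cube and Parseval's identity.

## 1. Introduction

A function $f:\{0,1\}^n\to\{0,1\}$ is a *$k$-junta* if it depends on at most $k$ coordinates. It is *$\epsilon$-far* from $k$-juntas under a distribution $\mathcal D$ on $\{0,1\}^n$ if $\Pr_{x\sim\mathcal D}[f(x)\ne f'(x)]\ge\epsilon$ for every $k$-junta $f'$. A distribution-free tester may query $f$ at any point and draw independent samples from $\mathcal D$, which is arbitrary and unknown.

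**Theorem 1.** *For all $k\ge1$ and $0<\epsilon\le1$, there is an adaptive algorithm that makes $O(k/\epsilon+k\log k)$ queries, draws $O(k/\epsilon)$ samples, and satisfies the following for every $f$ and $\mathcal D$.*

- *If $f$ is a $k$-junta, it accepts with probability at least $2/3$.*
- *If $f$ is $\epsilon$-far from $k$-juntas under $\mathcal D$, it rejects with probability at least $2/3$.*

### Previous results

Fischer, Kindler, Ron, Safra and Samorodnitsky [6] introduced junta testing. For the uniform distribution, Blais [1] gave a one-sided tester with $O(k/\epsilon+k\log k)$ queries. Sağlam [14] proved that $\Omega(k\log k)$ queries are necessary for constant $\epsilon$. This lower bound also applies to distribution-free testers.

In the distribution-free model, Liu, Chen, Servedio, Sheng and Xie [13] gave a one-sided tester with $\tilde O(k^2)/\epsilon$ queries. Bshouty [2] gave a two-sided tester with $O((k/\epsilon)\log(k/\epsilon))$ queries, which is the theorem reproved here. The current version of Zhang's preprint [15] gives a one-sided tester with $O(k^2\log(k+1)+k/\epsilon)$ queries. Its near-linear bounds require $\epsilon\le1/k$ or a symmetry promise on $f$.

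The simplest earlier proof of Bshouty's theorem that we know is the junta case of his later framework [3], expounded by Goldreich [7]. Bshouty and Haddad [4] streamline that framework for the uniform distribution. The proof has four steps.

1. Partition the coordinates at random and search for relevant blocks. Each block found yields a function $g_i$ that ought to be a single variable.
2. Run a uniform-distribution tester, taken from the literature, to check that each $g_i$ is close to a variable.
3. Use self-correction to read these variables reliably on samples from $\mathcal D$. This step is needed because closeness under the uniform distribution says nothing about $\mathcal D$.
4. Compare a restriction of $f$ with a junta on these variables.

The original proof [2] has a similar outline. It uses Blais's theorem for step 2 and a repeated flipping test to locate the variables.

### What is new

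We replace steps 2 and 3 by Lemma 2. It gives a three-query test that rejects *every* function with probability at least half its distance, *under $\mathcal D$ itself*, from the nearest variable. This simplifies the proof in three ways.

- **No other tester is invoked.** We need no junta, dictatorship or linearity testing theorem.
- **Nothing is self-corrected.** We use the raw values of the $g_i$. The lemma is linear in the distance, so their errors add up, and soundness is the single union bound (2).
- **The block search is analysed only for juntas.** Its analysis is one expectation. Soundness holds whatever the search returns.

The resulting query bound removes the logarithmic factor from the $k/\epsilon$ term of [2] and matches Blais's bound for the uniform distribution. To our knowledge it has not been stated before in the distribution-free model. As in [2], the error is two-sided.

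### Borrowed ideas

The random partition is from [6], binary search over blocks is from [1], and working with variables without locating them is from [5]. Our block search and the functions $g_i$ and $F$ follow Bshouty [2, 3]. Learning a hypothesis and then checking it goes back to [8]. Stopping a learner at a random time is a standard online-to-batch device; see [12].

The test in Lemma 2 and its Fourier calculation are in the style of the long-code tests of Håstad [11] and of Guruswami, Lewin, Sudan and Trevisan [9]. Our observation is that the first query may come from an arbitrary distribution, and that the test then bounds the distance under that distribution. This avoids the usual route through a uniform tester and a self-corrector, due to Halevy and Kushilevitz [10].

## 2. A three-query test

A *dictator* is a function $x\mapsto x_j$ with $j\in[n]=\{1,\dots,n\}$. For $g:\{0,1\}^n\to\{0,1\}$, consider the following test.

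> **Dict$(g)$.** Draw $x\sim\mathcal D$ and let $A=\{j: x_j=g(x)\}$. Draw a uniform $u\in\{0,1\}^n$. Form $v$ by setting $v_j=1-u_j$ for $j\in A$ and choosing the other bits independently and uniformly. Pass if $g(u)\ne g(v)$, and fail otherwise.

**Lemma 2.** *A dictator always passes. If any function $g$ fails with probability $p$, then some $j\in[n]$ satisfies*
$$\Pr_{x\sim\mathcal D}[g(x)\ne x_j]\le 2p.$$

*Proof.* If $g$ is the $j$th dictator, then $j\in A$, so $u_j\ne v_j$ and the test passes.

For general $g$, let $\delta=\min_j\Pr_{x\sim\mathcal D}[g(x)\ne x_j]$. Take the Fourier expansion with respect to the uniform distribution:
$$G=(-1)^g=\sum_{S\subseteq[n]}c_S\chi_S,\qquad \chi_S(u)=(-1)^{\sum_{j\in S}u_j}.$$
Here $c_S=\mathbb E_u[G(u)\chi_S(u)]$, and $\sum_Sc_S^2=1$ by Parseval's identity.

Given $x$ and $u$, the mean of $\chi_S(v)$ is $(-1)^{|S|}\chi_S(u)$ if $S\subseteq A$, and $0$ otherwise. Hence
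$$\mathbb E[G(u)G(v)\mid x]=\sum_{S\subseteq A}(-1)^{|S|}c_S^2.$$
The product $G(u)G(v)$ is $1$ when the test fails and $-1$ when it passes. Averaging over $x$ gives
$$2p-1=\sum_S(-1)^{|S|}\,c_S^2\,\Pr[S\subseteq A].$$
The term $S=\emptyset$ is nonnegative. Every other $S$ contains some $j$, so $\Pr[S\subseteq A]\le\Pr[g(x)=x_j]\le1-\delta$. Therefore $2p-1\ge-(1-\delta)$, that is, $\delta\le2p$. ∎

## 3. The tester

For $X\subseteq[n]$, let $x|_X\in\{0,1\}^n$ be the string that equals $x$ on $X$ and is $0$ elsewhere. Write $\oplus$ for addition modulo 2, of bits or of strings. Set
$$r=3k^2,\qquad m=\lceil3/\epsilon\rceil,\qquad M=6km.$$
Every step below uses fresh samples and fresh random bits.

**Partition.** Put each coordinate independently into a uniformly random one of $r$ blocks $B_1,\dots,B_r$. Start with $I=\emptyset$. Throughout, $X$ denotes $\bigcup_{i\in I}B_i$.

**Search.** Choose $T$ uniformly from $\{0,\dots,M-1\}$ and perform $T$ rounds. In each round, draw $x\sim\mathcal D$. If $f(x|_X)\ne f(x)$, do the following.

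1. Let $y^\ell=x|_{X\cup B_1\cup\dots\cup B_\ell}$ for $0\le\ell\le r$, so that $f(y^0)\ne f(y^r)$. By binary search, always keeping a half whose endpoints have different values, find $i$ with $f(y^{i-1})\ne f(y^i)$.
2. Add $i$ to $I$, store $a^i=y^{i-1}$, and define
$$g_i(z)=f(a^i)\oplus f\big(a^i\oplus z|_{B_i}\big).$$
3. If $|I|>k$, reject.

**Check.** For $b\in\{0,1\}^I$, let $F(b)$ be the value of $f$ on the string that is constantly $b_i$ on $B_i$ for each $i\in I$ and is $0$ outside $X$. Define
$$h(x)=F\big((g_i(x))_{i\in I}\big).$$
Run each of the following $|I|+1$ tests $m$ times, and accept if and only if all runs pass.

- The *comparison test*: draw $x\sim\mathcal D$ and pass if $f(x)=h(x)$.
- For each $i\in I$, the test Dict$(g_i)$.

## 4. Proof of Theorem 1

The index $i$ found by a binary search is new, since $i\in I$ would give $y^{i-1}=y^i$. It follows that $y^i=a^i\oplus x|_{B_i}$, so $g_i(x)=1$ for that round's sample $x$. Thus
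$$g_i(0^n)=0\quad\text{and}\quad g_i\text{ is not constant.}\tag{1}$$

### Cost

Search makes two queries per round, plus at most $k+1$ binary searches of at most $\lceil\log_2r\rceil$ queries each. Since $f(a^i)$ is already known, evaluating $g_i$ takes one query. So a comparison test takes at most $k+2$ queries, and Dict$(g_i)$ takes three. The total is at most
$$2M+(k+1)\lceil\log_2r\rceil+m(4k+2)=O(k/\epsilon+k\log k).$$
The number of samples is at most $M+m(k+1)=O(k/\epsilon)$.

### Far functions are rejected

Let $f$ be $\epsilon$-far from $k$-juntas. Fix any outcome of Partition and Search that has not rejected, so $|I|\le k$. Let $p_0=\Pr_{x\sim\mathcal D}[f(x)\ne h(x)]$, and for $i\in I$ let $p_i$ be the failure probability of Dict$(g_i)$.

By Lemma 2, for each $i\in I$ there is a coordinate $j_i$ with $\Pr_{x\sim\mathcal D}[g_i(x)\ne x_{j_i}]\le2p_i$. The function $f'(x)=F\big((x_{j_i})_{i\in I}\big)$ is a $k$-junta. If $f(x)\ne f'(x)$, then either $f(x)\ne h(x)$ or $g_i(x)\ne x_{j_i}$ for some $i$. Hence
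$$\epsilon\le\Pr_{x\sim\mathcal D}[f(x)\ne f'(x)]\le p_0+2\sum_{i\in I}p_i.\tag{2}$$
The failure probabilities therefore sum to at least $\epsilon/2$. The runs in Check are independent, so they all pass with probability
$$\prod_{i\in I\cup\{0\}}(1-p_i)^m\le e^{-m\epsilon/2}\le e^{-3/2}<\frac13.$$

### Juntas are accepted

Let $f$ depend only on the coordinates in $J$, where $|J|\le k$. The probability that two elements of $J$ share a block is at most $\binom k2/r<1/6$. Fix a partition in which no two do.

By its definition, each $g_i$ depends only on the coordinates in $J\cap B_i$, and there is at most one of these. By (1), there is exactly one, say $j_i$, and $g_i(z)=z_{j_i}$. This has three consequences.

- At all times $|I|\le k$, so Search never rejects.
- Every run of Dict$(g_i)$ passes, by Lemma 2.
- For all $x$ we have $h(x)=f(x|_X)$, because the string on which $F$ evaluates $f$ agrees with $x|_X$ on $J$.

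Only the comparison tests can fail. Imagine running Search for all $M$ rounds. Let $X_t$ be the value of $X$ after $t$ rounds, and define the random variable
$$q_t=\Pr_{x\sim\mathcal D}\big[f(x)\ne f(x|_{X_t})\big].$$
Given the first $t$ rounds, round $t+1$ enlarges $I$ with probability $q_t$. Since $I$ is enlarged at most $k$ times,
$$\sum_{t=0}^{M-1}\mathbb E[q_t]\le k.$$
The time $T$ is uniform and independent of this imagined run, so $\mathbb E[q_T]\le k/M$. Given the outcome of Search, each comparison test fails with probability $q_T$. So the probability that any of the $m$ comparison tests fails is at most $mk/M=1/6$.

Including the chance of a bad partition, the tester rejects with probability less than $1/6+1/6=1/3$. ∎
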